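\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}

\title{An elementary construction of self-similar solutions to the
generalized fractional Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molinet, Vento and Weissler proved that small homogeneous data give rise to
self-similar solutions of
$$
u_t+D^\alpha u_x+u^pu_x=0,\qquad 1<\alpha\le 2,
$$
for all integers $p\ge3$ with $p>\alpha/(\alpha-1)$. We give a short proof of
their theorem, based on van der Corput's lemma, one integration by parts and
the contraction principle. It also covers a larger set of exponents and yields
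pointwise bounds on the profile.
\end{abstract}

\section{Introduction}

This note concerns real-valued self-similar solutions of the Cauchy problem
\begin{equation}\label{KdV}
\left\{
\begin{array}{l}
u_t+D^\alpha u_x+u^pu_x=0,\qquad t>0,\ x\in\R,\\
u(0)=\Phi,
\end{array}
\right.
\end{equation}
in which $1<\alpha\le2$, $p$ is a positive integer and
$D^\alpha=(-\partial_x^2)^{\alpha/2}$. A solution is self-similar if it is
unchanged by the symmetries
$u\mapsto\lambda^{\alpha/p}u(\lambda^{\alpha+1}t,\lambda x)$, $\lambda>0$. It is
then determined by its profile $v=u(1)$ through
\begin{equation}\label{self}
u(t,x)=t^{-\frac{\alpha}{(\alpha+1)p}}\,v\bigl(t^{-\frac1{\alpha+1}}x\bigr),
\end{equation}
and the data compatible with this invariance are
\begin{equation}\label{Phi}
\Phi(x)=\omega_\pm|x|^{-\alpha/p}\quad\text{for }\pm x>0,
\qquad\omega_+,\omega_-\in\R .
\end{equation}

Most earlier work deals with $\alpha=2$. For $p=2$ the profiles are governed by
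the Painlev\'e II equation \cite{HM}, and they describe the large time behavior
of small solutions \cite{HN}. For $p\ge4$, Bona and Weissler \cite{BW} obtained
profiles by ODE methods, and Molinet and Ribaud \cite{MR} obtained them from a
Cauchy theory in Besov spaces. Molinet, Vento and Weissler \cite{MVW} reached
the case $p=3$ and the nonlocal case $\alpha<2$. They remove the derivative from
the Duhamel term by a formal integration by parts, and solve the resulting
equation in $L^{p+1}$ with the smoothing estimates of Kenig, Ponce and Vega. To
return to the Duhamel formula, they raise the regularity of the fixed point by
an iteration involving Lipschitz spaces and the fractional chain rule.

Another method, due to Correia, C\^ote and Vega \cite{CCV1} for
$(\alpha,p)=(2,2)$, looks for $\hat v$, with its linear oscillation factored
out, in a weighted $W^{1,\infty}$ space. Correia, Pereira and Santos \cite{CPS}
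extended it to $(\alpha,p)=(2,3)$ and $(1,2)$. It relies on a high frequency
ansatz and on estimates for multilinear oscillatory integrals. It gives precise
asymptotics for $\hat v$, which we do not seek here.

Our purpose is to prove the main theorem of \cite{MVW} with neither a
regularity iteration nor multilinear oscillatory integrals. As in \cite{MVW}, we
insert \eqref{self} in the Duhamel formula. As in \cite{CCV1,CPS}, our unknown is
the amplitude $w$ defined by
$$
\hat v(\xi)=e^{-i\xi^{\alpha+1}}\xi^{\frac\alpha p-1}w(\xi),\qquad\xi>0 .
$$
For $(\alpha,p)=(2,3)$, our equation for $w$ is, up to normalization, the one in
\cite{CPS}. The simplification comes from asking very little of $w$, namely that
$w$ and $\xi^{\alpha/p}w'$ be bounded, and from leaving the nonlinearity in
physical space. The two bounds on $w$ imply pointwise bounds on $v$ and $v'$
which make $v^pv'$ integrable. Conversely, by van der Corput's lemma, the
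integrability of $v^pv'$ gives back the two bounds on $w$. Thus the derivative in
the nonlinearity never has to be removed. The idea of bounding $v$ and $v'$
pointwise in terms of an amplitude and its first derivative comes from Hayashi
and Naumkin \cite{HN}; see also \cite[Section 3]{CCV2}. We prove the version
that we need in Lemma \ref{decay}.

In the statement, $A_\alpha(t)$ is the linear group \eqref{group} and
$\jx=1+|x|$.

\begin{theorem}\label{main}
Let $1<\alpha\le2$, and let $p\ge3$ be an integer such that
$p>\alpha/(\alpha-1)$ or, more generally,
\begin{equation}\label{range}
p>\frac{2\alpha}{(2\alpha+1)(\alpha-1)} .
\end{equation}
Let $\Phi$ be given by \eqref{Phi}, and suppose that
$\delta=|A_\alpha(1)\Phi|_{L^{p+1}}$ is sufficiently small. Then there is a real
profile $v\in C_b(\R)\cap C^1(\R)$ for which the function \eqref{self} satisfies
the Duhamel formula \eqref{duhamel} at every $t>0$ and $x\in\R$, with an
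absolutely convergent integral, and $u(t)\to\Phi$ in $\mathcal S'(\R)$ as
$t\to0$. Moreover, with $\theta=\frac12+\frac1{2\alpha}-\frac1p$,
\begin{equation}\label{bounds}
|v(x)|\le C\delta\bigl(\jx^{-\alpha/p}+\jx^{-\theta}\bigr),\qquad
|v'(x)|\le C\delta\,\jx^{\frac1\alpha-\theta}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{MVW}. For $p=3$, for instance, \eqref{range}
allows every $\alpha\in[5/4,2]$, whereas \cite{MVW} requires $\alpha>3/2$.

We end with a comment on the behavior of the profile at infinity. If
$p\ge2\alpha$, then $\theta\ge\alpha/p$, and \eqref{bounds} gives
$v(x)=O(|x|^{-\alpha/p})$. This is the rate suggested by a formal argument in
\cite{MVW}. If $p\ge2\alpha/(\alpha-1)$, then \eqref{bounds} also shows that
$v\in W^{1,\infty}(\R)$; compare \cite[Theorem 2]{MVW}.

\section{Notation and linear estimates}

\subsection{Notation}

We write $|\cdot|_r$ for the norm of $L^r(\R)$. The constants implicit in
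$\lesssim$ and $\sim$ depend only on $\alpha$ and $p$. We set
$$
m=\alpha+1,\qquad a=\frac\alpha p,\qquad\psi_x(\xi)=x\xi-\xi^m\quad(\xi>0),
$$
so that $m>2$, $0<a<1$ and $\alpha\theta=\frac m2-a>0$.

The Fourier transform is $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. We work with real
distributions $f$ such that $\hat f\in L^1+L^\infty$. Since
$\hat f(-\xi)=\overline{\hat f(\xi)}$, they are determined by the values of
$\hat f$ for $\xi>0$. The linear group $A_\alpha(t)=e^{-tD^\alpha\partial_x}$ acts
on them by
\begin{equation}\label{group}
\widehat{A_\alpha(t)f}(\xi)=e^{-it\xi|\xi|^\alpha}\hat f(\xi),
\end{equation}
and the Duhamel formula for \eqref{KdV} is\footnote{In \cite{MVW} the group is
written $e^{tD^\alpha\partial_x}$. The reflection $x\mapsto-x$ exchanges the two
groups and reverses the sign of the nonlinear term. That sign plays no role
below, so the theorem holds with either convention.}
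\begin{equation}\label{duhamel}
u(t,x)=(A_\alpha(t)\Phi)(x)-\int_0^t\bigl[A_\alpha(t-s)(u^pu_x)(s)\bigr](x)\,ds .
\end{equation}
Letting $\sigma\searrow0$ in
$\int_0^\infty e^{-(\sigma+i\xi)x}x^{-a}dx=\Gamma(1-a)(\sigma+i\xi)^{a-1}$, we see
that $\hat\Phi\in L^1+L^\infty$ and that, for some $\kappa=\kappa(\Phi)\in\C$,
\begin{equation}\label{kappa}
\hat\Phi(\xi)=\kappa\,\xi^{a-1},\qquad\xi>0 .
\end{equation}
Finally, $X$ denotes the Banach space of $C^1$ functions $w:(0,\infty)\to\C$ with
$$
\|w\|=\sup_{\xi>0}|w(\xi)|+\sup_{\xi>0}\xi^a|w'(\xi)|<\infty .
$$

\subsection{Linear estimates}

The only estimate that we quote is van der Corput's lemma
\cite[Chapter VIII, \S1.2]{St}: if $\psi$ and $h$ are smooth on $[c,d]$, $\psi$ is
real and $|\psi''|\ge1$, then
\begin{equation}\label{vdC}
\Bigl|\int_c^de^{i\psi}h\,d\xi\Bigr|\le C\Bigl(|h(d)|+\int_c^d|h'|\,d\xi\Bigr),
\end{equation}
where $C$ is an absolute constant. We record two standard consequences.

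\begin{lemma}\label{osc}
For $\gamma\in\{0,a\}$,
\begin{equation}\label{airy}
\Bigl|\int_0^Re^{i\psi_x(\xi)}\xi^{-\gamma}d\xi\Bigr|\lesssim1,
\qquad x\in\R,\ R>0 .
\end{equation}
For $t>0$, the operator $A_\alpha(t)$ maps $L^1(\R)$ to $C_b(\R)$, and
\begin{equation}\label{disp}
|A_\alpha(t)f|_\infty\lesssim t^{-1/m}|f|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\xi^{-\gamma}$ is integrable on $(0,1]$. For $\xi\ge1$ it is
monotone and bounded by $1$, while $|\psi_x''|=m\alpha\xi^{\alpha-1}\ge1$. So
\eqref{airy} follows from \eqref{vdC}. By rescaling the case $\gamma=0$, the kernels
$\frac1{2\pi}\int_{-R}^Re^{i(x\xi-t\xi|\xi|^\alpha)}d\xi$ are $O(t^{-1/m})$,
uniformly in $x$ and $R$. Convolving them with $f\in\mathcal S(\R)$ and letting
$R\to\infty$ gives \eqref{disp}. The case $f\in L^1$ follows by density.
\end{proof}

To an amplitude $w\in X$ we associate the profile
\begin{equation}\label{V}
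Vw(x)=\frac1\pi\operatorname{Re}\int_0^\infty e^{i\psi_x(\xi)}\xi^{a-1}w(\xi)\,d\xi,
\end{equation}
the integral being improper at infinity. The map $V$ is linear over $\R$.

\begin{lemma}\label{decay}
For every $w\in X$, the function $Vw$ is well defined and of class $C^1$, with
\begin{equation}\label{Vbounds}
|Vw(x)|\lesssim\bigl(\jx^{-a}+\jx^{-\theta}\bigr)\|w\|,\qquad
|(Vw)'(x)|\lesssim\jx^{\frac1\alpha-\theta}\|w\|,
\end{equation}
and
\begin{equation}\label{Vhat}
\widehat{Vw}(\xi)=e^{-i\xi^m}\xi^{a-1}w(\xi),\qquad\xi>0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|w\|\le1$. To treat $Vw$ and its derivative together, consider
$$
I_b(x)=\int_0^\infty e^{i\psi_x}\xi^{b-1}w\,d\xi,\qquad b\in\{a,a+1\}.
$$
Put $q(\xi)=\xi^{b-1}/(x-m\xi^\alpha)$, so that the integrand equals
$-i(e^{i\psi_x})'qw$. On a compact interval $J\subset(0,\infty)$ on which
$x-m\xi^\alpha$ does not vanish, an integration by parts gives
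\begin{equation}\label{ibp}
\Bigl|\int_Je^{i\psi_x}\xi^{b-1}w\,d\xi\Bigr|
\le2\sup_J|q|+\int_J\bigl(|q'|+\xi^{-a}|q|\bigr)d\xi .
\end{equation}

\emph{Bounded $x$.} As $\xi\to\infty$ we have $q=O(\xi^{a-\alpha})$ and
$|q'|+\xi^{-a}|q|=O(\xi^{-\alpha})$, uniformly for $x$ in a bounded set. Since
$a<1<\alpha$, \eqref{ibp} shows that both integrals $I_b$ converge locally
uniformly. Hence $I_a\in C^1(\R)$, $I_a'=iI_{a+1}$, and \eqref{Vbounds} holds for
$|x|\le m2^\alpha$.

\emph{Large $x$.} Write $x=\pm mN^\alpha$ with $N\ge2$, and set
$\eps=N^{-m/2}\le N^{-1}$. In the variable $\zeta=\xi/N$,
$$
q(N\zeta)=N^b\eps^2Q(\zeta),\qquad Q(\zeta)=\frac{\zeta^{b-1}}{m(\pm1-\zeta^\alpha)} .
$$
We use \eqref{ibp} where $\zeta$ belongs to
$G=[\eps^2,1-\eps]\cup[1+\eps,\infty)$, and bound the integrand by $\xi^{b-1}$
elsewhere. This yields
\begin{equation}\label{split}
N^{-b}|I_b(x)|\lesssim\eps^{2b}+\eps
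+\eps^2\Bigl(\sup_G|Q|+\int_G|Q'|\,d\zeta+N^{1-a}\int_G\zeta^{-a}|Q|\,d\zeta\Bigr).
\end{equation}
For either sign and for $k=0,1$,
$$
|Q^{(k)}(\zeta)|\lesssim
\begin{cases}
\zeta^{b-1-k},&0<\zeta\le1/2,\\
|\zeta-1|^{-1-k},&1/2\le\zeta\le2,\\
\zeta^{b-m-k},&\zeta\ge2 .
\end{cases}
$$
Since $b\ne1$, $b<m$ and $0\le b-a\le1<\alpha$, it follows that
$$
\sup_G|Q|+\int_G|Q'|\,d\zeta\lesssim\eps^{2b-2}+\eps^{-1},\qquad
\int_G\zeta^{-a}|Q|\,d\zeta\lesssim\log\frac1\eps\sim\log N .
$$
Moreover $N^{1-a}\log N\lesssim N\le\eps^{-1}$. Thus \eqref{split} reduces to
$$
|I_b(x)|\lesssim N^b(\eps^{2b}+\eps)=N^{-\alpha b}+N^{b-\frac m2}
\sim|x|^{-b}+|x|^{\frac{b-a}\alpha-\theta}.
$$
When $b=a+1$ the first term may be dropped, because $\eps^{2b}\le\eps$. This
proves \eqref{Vbounds}.

Finally, let $W\in\mathcal S'$ be the real distribution whose Fourier transform
is the function given for $\xi>0$ by the right-hand side of \eqref{Vhat}.
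Stopping the integral \eqref{V} at $\xi=R$ gives the inverse Fourier transform of
$\mathbf 1_{[-R,R]}\hat W$. As $R\to\infty$, this function tends to $W$ in
$\mathcal S'$ and to $Vw$ locally uniformly. Hence $Vw=W$.
\end{proof}

\section{Construction of the profile}

We first rewrite \eqref{duhamel} as an equation for the amplitude. Let $w\in X$
and $v=Vw$, and define $u$ by \eqref{self}. By \eqref{Vhat},
\begin{equation}\label{uhat}
\hat u(t,\xi)=e^{-it\xi^m}\xi^{a-1}w(t^{1/m}\xi),\qquad\xi>0,
\end{equation}
and, since $ap+1=m$,
\begin{equation}\label{nonlin}
(u^pu_x)(s,x)=s^{-1-\frac am}f(s^{-1/m}x),\qquad f=v^pv' .
\end{equation}
We shall see in \eqref{multi} that $f\in L^1$. For $\xi>0$, the substitution
$\eta=s^{1/m}\xi$ then gives
\begin{align}
\int_0^te^{-i(t-s)\xi^m}\widehat{u^pu_x}(s,\xi)\,ds
&=e^{-it\xi^m}\int_0^te^{is\xi^m}s^{\frac{1-a}m}\hat f(s^{1/m}\xi)\,\frac{ds}s
\nonumber\\
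&=e^{-it\xi^m}\xi^{a-1}\,(Tf)(t^{1/m}\xi),\label{duhhat}
\end{align}
where
$$
Tf(\xi)=m\int_0^\xi e^{i\eta^m}\eta^{-a}\hat f(\eta)\,d\eta .
$$
These integrals converge absolutely because $a<1$. Comparing \eqref{kappa},
\eqref{uhat} and \eqref{duhhat}, we are led to look for a fixed point of
$$
F(w)=\kappa-T\bigl((Vw)^p(Vw)'\bigr).
$$

\begin{pro}\label{fixed}
Under the hypotheses of Theorem \ref{main}, $F$ maps $X$ to itself and has a
fixed point $w$ with $\|w\|\lesssim\delta$.
\end{pro}

\begin{proof}
Let $f\in L^1$. Then $Tf$ is of class $C^1$ on $(0,\infty)$, with
$\xi^a|(Tf)'(\xi)|\le m|f|_1$. By Fubini's theorem and \eqref{airy},
$$
|Tf(\xi)|=m\Bigl|\int_\R f(y)\int_0^\xi e^{-i\psi_y(\eta)}\eta^{-a}\,d\eta\,dy\Bigr|
\lesssim|f|_1 .
$$
Therefore
\begin{equation}\label{T}
\|Tf\|\lesssim|f|_1 .
\end{equation}

Next, let $w_0,\dots,w_p$ lie in the unit ball of $X$. By \eqref{Vbounds},
$$
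\bigl|(Vw_0)'\,Vw_1\cdots Vw_p\bigr|(x)\lesssim
\jx^{-(\alpha+\theta-\frac1\alpha)}+\jx^{-((p+1)\theta-\frac1\alpha)} .
$$
Both terms are integrable. Indeed, by \eqref{range} and by $p\ge3$ respectively,
\begin{gather*}
\alpha+\theta-\frac1\alpha=1+\frac{(2\alpha+1)(\alpha-1)}{2\alpha}-\frac1p>1,\\
(p+1)\theta-\frac1\alpha\ge4\Bigl(\frac16+\frac1{2\alpha}\Bigr)-\frac1\alpha
=\frac23+\frac1\alpha>1 .
\end{gather*}
Hence, for all $w_0,\dots,w_p\in X$,
\begin{equation}\label{multi}
\bigl|(Vw_0)'\,Vw_1\cdots Vw_p\bigr|_1\lesssim\|w_0\|\cdots\|w_p\| .
\end{equation}
From \eqref{T}, \eqref{multi} and multilinearity over $\R$ we obtain
\begin{gather*}
\|F(w)\|\le|\kappa|+C\|w\|^{p+1},\\
\|F(w)-F(\tilde w)\|\le C\bigl(\|w\|+\|\tilde w\|\bigr)^p\|w-\tilde w\| .
\end{gather*}
So $F$ is a contraction of the ball $\{\|w\|\le2|\kappa|\}$ when $|\kappa|$ is
small.

It remains to compare $|\kappa|$ with $\delta$. Regarding $\kappa$ as a constant
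element of $X$, we have $A_\alpha(1)\Phi=V\kappa$ by \eqref{kappa} and
\eqref{Vhat}. For $z\in\C$, the quantity $|Vz|_{p+1}$ is finite by
\eqref{Vbounds}, since $(p+1)a>1$ and $(p+1)\theta>1$. By \eqref{Vhat} it
vanishes only for $z=0$. It is therefore a norm on $\C=\R^2$, and
$\delta=|V\kappa|_{p+1}\sim|\kappa|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $w$ be the fixed point of Proposition \ref{fixed}, let $v=Vw$ and $f=v^pv'$,
and define $u$ by \eqref{self}. By Lemma \ref{decay}, $v$ is real, bounded and of
class $C^1$, and it satisfies \eqref{bounds}. By \eqref{multi}, $f\in L^1$.

Fix $t>0$. From \eqref{disp} and \eqref{nonlin} we get
$$
\bigl|A_\alpha(t-s)(u^pu_x)(s)\bigr|_\infty
\lesssim(t-s)^{-\frac1m}\,s^{\frac{1-a}m-1}\,|f|_1,\qquad0<s<t,
$$
and the right-hand side is integrable on $(0,t)$. The same estimate, applied
after approximating $f$ in $L^1$ by Schwartz functions, shows that the integrand
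in \eqref{duhamel} is continuous in $(s,x)\in(0,t)\times\R$. Thus the integral in
\eqref{duhamel} converges absolutely for every $x$ and defines a function
$H(t)\in C_b(\R)$.

Testing against a Schwartz function and using Fubini's theorem, we see that the
Fourier transform of $H(t)$ is a bounded function, given for $\xi>0$ by
\eqref{duhhat}. Since $w=\kappa-Tf$, formulas \eqref{kappa} and \eqref{uhat} show
that
$$
u(t)=A_\alpha(t)\Phi-H(t)\quad\text{in }\mathcal S'(\R).
$$
All three terms are continuous functions of $x$: for the linear term,
\eqref{uhat} with $w$ replaced by $\kappa$ gives
$A_\alpha(t)\Phi=t^{-a/m}(V\kappa)(t^{-1/m}\,\cdot)$. Hence \eqref{duhamel} holds
at every $x\in\R$.

Finally, $w$ is bounded, and $w(\xi)=\kappa-Tf(\xi)\to\kappa$ as $\xi\searrow0$.
By \eqref{uhat}, $|\hat u(t,\xi)|\le\|w\|\,|\xi|^{a-1}$, and
$\hat u(t,\xi)\to\hat\Phi(\xi)$ for every $\xi\ne0$ as $t\to0$. By dominated
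convergence, $u(t)\to\Phi$ in $\mathcal S'(\R)$. \qed

\end{document}
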